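\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\pr}{pr}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\ot}{\otimes}
\newcommand{\ASR}{\widetilde{\SR}}
\newcommand{\Fcl}{F^{\mathrm{cl}}}

\title{Support functionals and quantum functionals\\ agree beyond the exponential rate}
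\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sakabe, Do\u{g}an and Walter proved that Strassen's upper support functionals of a complex tensor $t$ equal its quantum functionals. Their theorem says that a basis chosen on one copy describes the Kronecker powers $t^{\ot N}$ correctly on the exponential scale. We prove that this description is accurate up to a factor independent of $N$. Our results hold for complex tensors of every order:
\begin{itemize}
\item For \emph{every R\'enyi order}, the quantum functional of $t^{\ot N}$ is within a constant factor of its classical counterpart in one fixed product basis. Order one is the theorem of Sakabe, Do\u{g}an and Walter. For larger orders, both sides are $F_\theta(t)^NN^{-\gamma}$ up to constants, with an explicit $\gamma$.
\item At every fixed rate, each slice decomposition of $t^{\ot N}$ is matched on all legs, up to a constant factor, by a vertex cover in one fixed product basis.
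\item The weighted slice rank of $t^{\ot N}$ is within a constant factor of the weighted vertex cover number of the $N$-th power of a single hypergraph.
\end{itemize}
\end{abstract}

\section{Introduction}

A density matrix $\rho$ becomes a probability distribution when it is written in an eigenbasis. The same basis, used on every factor, diagonalizes $\rho^{\ot N}$. Thus the von Neumann entropy has a classical description, and so do much finer quantities, such as the exact dimension needed to compress $N$ copies.

Tensors of order three or more have no eigenbasis. Sakabe, Do\u{g}an and Walter~\cite{SDW} nevertheless showed that the entropies attainable from a tensor are governed by its support in a suitable basis. Alman, Li and Pratt~\cite{ALP} interpret this as a parallel repetition theorem: bases that mix the copies of a tensor bring no exponential advantage. This leaves room for an advantage that grows with the number of copies. We show that the advantage is bounded.

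\subsection{Support and quantum functionals of every R\'enyi order}

Let $0\ne t\in V=V_1\ot\dots\ot V_d$, where $V_i=\CC^{n_i}$, and let $\GL=\prod_i\GL(V_i)$. We call $V_i$ the $i$-th \emph{leg}. The \emph{support polytope} $\Omega(t)$ consists of the tuples of marginals of probability distributions on the nonzero entries of $t$. The \emph{entanglement polytope} $\Delta(t)$ consists of the tuples of decreasingly ordered spectra of the normalized quantum marginals $\rho_i(s)$, for $0\ne s\in\overline{\GL\cdot t}$.

Logarithms are natural. The R\'enyi entropy is $H_\alpha(q)=\frac1{1-\alpha}\log\sum_u q(u)^\alpha$, extended by continuity to $\alpha\in[0,\infty]$, and $H=H_1$. For $\theta$ in the simplex $\Theta$ of probability vectors on $[d]$, put
\[
F_{\theta,\alpha}(t)=\max_{q\in\Delta(t)}e^{\sum_i\theta_iH_\alpha(q_i)},\qquad
\Fcl_{\theta,\alpha}(t)=\max_{q\in\Omega(t)}e^{\sum_i\theta_iH_\alpha(q_i)}.
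\]
Then $F_\theta=F_{\theta,1}$ is the quantum functional of Christandl, Vrana and Zuiddam~\cite{CVZ}, and $\zeta^\theta(t)=\min_g\Fcl_{\theta,1}(g\cdot t)$ is Strassen's upper support functional~\cite{Str}. The main theorem of~\cite{SDW} is $F_\theta=\zeta^\theta$. It is the case $\alpha=1$ of our first result. We write $\asymp$ for equality up to positive factors bounded above and below independently of $N$.

\begin{thm}\label{thm:renyi}
For every $t\ne0$ and $\theta\in\Theta$ there are $g\in\GL$ and $0\le\gamma\le(d-1)/2$ such that, for every $\alpha\in[0,\infty]$,
\[
F_{\theta,\alpha}(t^{\ot N})\asymp\Fcl_{\theta,\alpha}\bigl((g\cdot t)^{\ot N}\bigr).
\]
For $\alpha=1$ both sides equal $F_\theta(t)^N$. For $\alpha>1$ both sides are $\asymp F_\theta(t)^NN^{-\gamma}$.
\end{thm}

The exponent can be read off from one copy. Let $p\in\Delta(t)$ attain $F_\theta(t)$, and let $g$ be the basis constructed in Section~\ref{sec:basis}. Call a nonzero entry $j=(j_1,\dots,j_d)$ of $g\cdot t$ \emph{extremal} if $-\sum_i\theta_i\log p_i(j_i)=\log F_\theta(t)$. On the set of extremal entries, let $\cS$ be the span of the constants and the surprisals $-\log p_i(j_i)$ with $\theta_i>0$. Then
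\begin{equation}\label{eq:gamma}
\gamma=\frac12\sum_i\theta_ia_i,\qquad a_i=\dim\{\phi\in\cS:\phi\text{ depends only on }j_i\}-1.
\end{equation}

\subsection{A classical-quantum correspondence for slice decompositions}

A \emph{slice decomposition} of size $(r_1,\dots,r_d)$ writes a tensor as a sum of $d$ tensors, the $i$-th of which has flattening rank at most $r_i$ on leg $i$. Let $\cH_t$ be the $d$-partite hypergraph whose edges are the nonzero entries of $t$, and put $\cH_t^{\times N}=\cH_{t^{\ot N}}$. A vertex cover of $\cH_{g\cdot t}^{\times N}$ with $r_i$ vertices in part $i$ gives a slice decomposition of $t^{\ot N}$ of that size. Our second result is a converse.

\begin{thm}\label{thm:cover}
Let $t\ne0$ and $p\in\Delta(t)$. There is $g\in\GL$, depending only on $t$ and the smallest face of $\Delta(t)$ containing $p$, such that for every $K\ge0$ there is a constant $C$ with the following property. If $t^{\ot N}$ has a slice decomposition of size $(r_1,\dots,r_d)$ with
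\[
r_i\le N^Ke^{NH(p_i)}\qquad(i\in[d]),
\]
then $\cH_{g\cdot t}^{\times N}$ has a vertex cover with at most $Cr_i$ vertices in part $i$, for every $i$.
\end{thm}

The point $p$ is arbitrary. Its components may have repeated or zero entries, and it may be optimal for many $\theta$.

The usual way to bound slice decompositions from below is to scale $t$ towards an optimal state and pass to typical subspaces. This can lose a power of $N$, because subspaces that overlap in $t$ may become orthogonal in the limit. We avoid the loss by antisymmetrizing $O(\sqrt N)$ of the copies into determinants. A determinant on leg $i$ does not reveal to that leg which parts of $t$ were used to form it. Random choices of these parts therefore hide fluctuations of size $\sqrt N$, on all legs at once.

\subsection{Applications to tensor invariants}

For $\xi\in\RR_{\ge0}^d$ with $\max_i\xi_i=1$, the \emph{weighted slice rank} $\SR_\xi(t)$ is the minimum of $\sum_ir_i^{1/\xi_i}$ over slice decompositions, where legs with $\xi_i=0$ may not be used. The same minimum over vertex covers defines $\tau_\xi(\cH)$. We omit $\xi$ if it is $(1,\dots,1)$. By~\cite{CVZ,CLZ}, the limit $\ASR_\xi(t)=\lim_N\SR_\xi(t^{\ot N})^{1/N}$ satisfies
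\begin{equation}\label{eq:asr}
\log\ASR_\xi(t)=\max_{p\in\Delta(t)}\min_{i:\xi_i>0}H(p_i)/\xi_i,\qquad\ASR(t)=\min_{\theta\in\Theta}F_\theta(t).
\end{equation}
It is shown in~\cite{SDW} that $\SR_\xi(t^{\ot N})=e^{o(N)}\tau_\xi(\cH_{g\cdot t}^{\times N})$ for some $g$. We obtain the following.

\begin{cor}\label{cor:sr}
Let $t\ne0$.
\begin{enumerate}
\item[(a)] For every $\xi$ there is $g\in\GL$ with $\SR_\xi(t^{\ot N})\asymp\tau_\xi(\cH_{g\cdot t}^{\times N})$.
\item[(b)] Suppose that $\theta\mapsto F_\theta(t)$ has a unique minimizer, and that its entries are positive. Then $\SR(t^{\ot N})\asymp\ASR(t)^NN^{-\gamma}$, with $\gamma$ given by~\eqref{eq:gamma}.
\item[(c)] There is always $c>0$ with $\SR(t^{\ot N})\ge c\,\ASR(t)^NN^{-(d-1)/2}$. This exponent is optimal for every $d\ge3$.
\end{enumerate}
\end{cor}

\paragraph{Earlier work.}
For tensors with antichain support, Tao and Sawin~\cite{TS} proved that slice rank equals vertex cover number on every power. For tensors with free support, comparisons up to constants follow from~\cite{Fra,Der}. For general tensors, the arguments of~\cite{CVZ,CLZ,SDW} lose factors that grow with $N$.

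The closest finer result is due to Yan and Gan~\cite{YG}. They extend the one-copy formula of~\cite{SDW} to approximate slice rank and to Vrana's entanglement functionals. For the latter they find the coefficient of a logarithmic loss when the surprisals have covariance of rank one. Their coefficient records which legs can recover a surprisal by a local measurement, as~\eqref{eq:gamma} does. Their lower bounds, which they build on work of Barez, also use permutation-invariant covers and products of minors, with a polynomial loss.

We borrow two further ideas. Lemma~\ref{lem:sym} is Kempf's uniqueness argument~\cite{Kem}. The use of the local structure theorem~\cite{BLV} to study a moment polytope near a point goes back to Brion~\cite{Bri87,Bri99}.

\subsection{Outlook}

Our constant in Theorem~\ref{thm:cover} depends on $p$ and $K$. We have not proved that one constant, depending only on $t$, serves all sizes $(r_i)$. The proof uses inner products and complete reducibility, so it does not apply in positive characteristic. We also do not know whether the ratio in Corollary~\ref{cor:sr}(a) can always be made to tend to one.

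\subsection{Organization of the paper}

Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:basis} constructs the basis, and Section~\ref{sec:lower} proves the lower bound on which both theorems rest. Section~\ref{sec:cover} proves Theorem~\ref{thm:cover}. Section~\ref{sec:appl} proves Theorem~\ref{thm:renyi} and Corollary~\ref{cor:sr}.

\section{Preliminaries}\label{sec:prelim}

We assume that $t$ is \emph{concise}, meaning that its $i$-th flattening has rank $n_i$. This loses nothing, since deleting unused directions preserves slice decompositions and only removes zeros from the points of $\Delta(t)$. For each $i$, scaling leg $i$ then shows that $\Delta(t)$ contains a point whose $i$-th component is uniform.

Constants $c,C>0$ may change from line to line. They may depend on $t,p,\theta,\alpha,K$, but not on $N$ or $(r_i)$. All our statements are trivial for bounded $N$, so we take $N$ large. We write $|z|$ for the $\ell^1$-norm, $\Pi_U$ for the orthogonal projector onto $U$, and $\Lambda=\log N$.

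\subsection{Covers}

Subspaces $U_i\subseteq W_i$ \emph{cover} $s\in\bigotimes_iW_i$ if $s\in\sum_iW_1\ot\dots\ot U_i\ot\dots\ot W_d$. Covers with $\dim U_i\le r_i$ correspond to slice decompositions of size $(r_i)$, and linear maps on the legs take covers to covers. The operator $\bigotimes_i(1-\Pi_{U_i})$ kills every covered vector. Hence a density matrix $\omega$ supported on covered vectors has marginals satisfying
\begin{equation}\label{eq:union}
\sum_i\tr(\omega_i\Pi_{U_i})\ge1.
\end{equation}

\begin{lem}\label{lem:sym}
If $t^{\ot N}$ has a slice decomposition of size $(r_i)$, then it is covered by $S_N$-invariant subspaces of dimensions at most $d^3r_i$.
\end{lem}
\begin{proof}
Choose bases of the spaces $V_i^{\ot N}$ and nonnegative weights on the basis vectors, zero on legs with $r_i=0$, such that every nonzero entry of $t^{\ot N}$ has total weight at least one. Define the cost as the sum of the squared weights, with those on leg $i$ divided by $r_i$. The constraint and the cost depend only on the filtrations formed by the spans of the vectors of weight at least $x$, for $x\in\RR$.

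A minimum exists because there are finitely many supports. The given decomposition shows that it is at most $d$. Any two filtrations of a space have a common adapted basis, in which the weights can be averaged. By strict convexity the optimal filtrations are unique, and hence $S_N$-invariant. Take the spans of the vectors of weight at least $1/d$.
\end{proof}

\begin{lem}\label{lem:known}
Let $s\ne0$ be a tensor.
\begin{enumerate}
\item[(a)] $F_{\theta,\alpha}(s)\le\Fcl_{\theta,\alpha}(s)$.
\item[(b)] Let $\Gamma_i>0$. If every slice decomposition of $s$ has $\sum_ir_i/\Gamma_i\ge c$, then some $q\in\Delta(s)$ has $e^{H_\infty(q_i)}\ge c\Gamma_i/d$ for all $i$.
\end{enumerate}
\end{lem}
\begin{proof}
The minimax formula of~\cite{SDW} states that $\min_{\Delta(s)}F=\max_g\min_{\Omega(g\cdot s)}F$ for every finite convex $F$ that is symmetric in each argument. Take for $F$ the distance to the set of tuples majorized by a given $q\in\Delta(s)$. Then $\Omega(s)$ meets this set, and (a) follows because $H_\alpha$ is Schur-concave.

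By \cite[Thm.~5.2]{Der}, also derived in~\cite{SDW}, $\max_{q\in\Delta(s)}\min_ie^{H_\infty(q_i)}/\Gamma_i$ is the least cost of a fractional vertex cover of some $\cH_{g\cdot s}$, where vertices in part $i$ cost $1/\Gamma_i$. Rounding at the threshold $1/d$ gives (b).
\end{proof}

\subsection{Covariants}

Schur--Weyl duality gives $V_i^{\ot N}=\bigoplus_\lambda S_\lambda(V_i)\ot[\lambda]$. Frobenius' formula reads
\begin{equation}\label{eq:frob}
\dim[\lambda]=\binom N\lambda\prod_{u<v}\frac{\lambda_u-\lambda_v+v-u}{\lambda_u+v-u}.
\end{equation}
For a tuple $\lambda=(\lambda_i)$ of partitions of $N$, a \emph{covariant} of weight $\lambda$ is a $\GL$-equivariant polynomial map $V\to S_\lambda=\bigotimes_iS_{\lambda_i}(V_i)$. It is a sum of maps $v\mapsto(\bigotimes_i\phi_i)v^{\ot N}$ with $\phi_i$ linear and equivariant. The set $\Delta(t)$ is a rational polytope. Its rational points are exactly the $\lambda/N$ for which some covariant of weight $\lambda$ is nonzero at $t$~\cite{NM,Bri87}.

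Let $L=\prod_iL_i\subseteq\GL$ be the group of block diagonal matrices for some block structure. Let $R$ be the group of block lower triangular matrices with identity diagonal blocks. The coinvariants of $R$ in $S_\lambda$ form the irreducible $L$-module $S^L_\lambda$ of highest weight $\lambda$, and the quotient map $\pr\colon S_\lambda\to S_\lambda^L$ is a tensor product over the legs. Complete reducibility gives:
\begin{equation}\label{eq:recip}
\parbox{0.85\textwidth}{Every $R$-invariant, $L$-equivariant polynomial map $V\to S^L_\lambda$ is $\pr\circ\Phi$ for a covariant $\Phi$ of weight $\lambda$. It is zero if $\lambda$ is not a tuple of partitions.}
\end{equation}

\begin{thm}[Local structure theorem~\cite{BLV}; see also {\cite[\S2]{Kno}}]\label{thm:blv}
Let $f\ne0$ be a polynomial on $V$ such that the stabilizer of the line $\CC f$ in $\GL$ is $RL$. Then $V_f=\{f\ne0\}$ has a closed $L$-stable subvariety $\Sigma$ for which the action map $R\times\Sigma\to V_f$ is an isomorphism.
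\end{thm}

\subsection{Elementary estimates}

Fix a positive distribution $\pi$ on $\kappa+1$ symbols. By Stirling's formula, the probability that $n$ independent draws have a given count vector $n\pi+y$ is
\begin{equation}\label{eq:mult}
\le Cn^{-\kappa/2}e^{-c|y|^2/n}\ \text{ always},\qquad\asymp n^{-\kappa/2}\ \text{ if }|y|=O(\sqrt n).
\end{equation}
Hoffman's bound~\cite{Hof} states that a feasible linear system, violated at the origin by at most $B$, has a solution of norm at most $CB$. Here $C$ depends only on the coefficient matrix. The Rogers--Shephard inequality~\cite{RS} implies that, for a fixed linear surjection $T$, every fiber of $T$ in a convex body $Q$ has volume at most $C\vol(Q)/\vol(TQ)$.

\section{A basis adapted to a point of the entanglement polytope}\label{sec:basis}

Fix $p\in\Delta(t)$ and put $h_i=H(p_i)$. We call the indices $u\in[n_i]$ \emph{letters}. Group them into \emph{blocks} according to the value of $p_i(u)$, and call a block \emph{null} if this value is zero. We identify a block with the subspace it spans. Let $L$ and $R$ be the groups attached to these blocks. We replace $t$ twice by another point of its orbit; the result is the tensor $g\cdot t$ of our theorems.

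\subsection{The local slice}

Consider the smallest face of $\Delta(t)$ containing $p$. Its vertices are constant on blocks and vanish on null blocks, since the corresponding inequalities hold on $\Delta(t)$ and are equalities at $p$. For each vertex $\nu$, choose a covariant $\Phi_\nu$ that is nonzero at $t$ and whose weight $\chi_\nu$ is proportional to $\nu$. Then $\chi_\nu$ is a character of $L$, and $f_\nu=\pr\circ\Phi_\nu$ is an $R$-invariant polynomial with $f_\nu(lv)=\chi_\nu(l)f_\nu(v)$ for $l\in L$. We can write
\[
p=\sum_\nu c_\nu\chi_\nu,\qquad c_\nu>0,\qquad\sum_\nu c_\nu\deg f_\nu=1.
\]

Since $S_{\chi_\nu}$ is irreducible, no $f_\nu$ vanishes identically on the orbit of $t$. Neither does $f=\prod_\nu f_\nu$. The weight $\sum_\nu\chi_\nu$ of $f$ takes different values on different blocks of a leg, so the stabilizer of $\CC f$ is $RL$. By Theorem~\ref{thm:blv}, we may \emph{replace $t$ by a point of its orbit in $\Sigma$}.

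The projection $\sigma\colon V_f\to\Sigma\subseteq V$ is $R$-invariant and $L$-equivariant. Fix $M$ such that $f^M\sigma$ is polynomial. We have
\begin{equation}\label{eq:slice}
f(t)\ne0,\qquad\sigma(t)=t,
\end{equation}
and both properties persist if $t$ is moved by $L$.

\begin{lem}\label{lem:tangent}
If $p$ attains $F_\theta(t)$, then $p_i>0$ whenever $\theta_i>0$, and every nonzero entry $j$ of $t$ satisfies $-\sum_i\theta_i\log p_i(j_i)\le\log F_\theta(t)$.
\end{lem}
\begin{proof}
If $\theta_i>0$ and $p_i$ had a zero, then moving towards a point with uniform $i$-th component would increase the objective at an infinite rate. By first-order optimality, the linear functional $y=(-\theta_i\log p_i)_i$ is therefore defined and maximized over $\Delta(t)$ at $p$. It is then maximized on the whole face.

Take the component of $f^M\sigma$ in the product of blocks containing $j$. It is nonzero at $t$. Its weight is $\eta+M\sum_\nu\chi_\nu$, where $\eta_i$ is the unit vector at the first letter of the block of $j_i$. By~\eqref{eq:recip}, the normalization of this weight lies in $\Delta(t)$. Hence $\langle y,\eta\rangle\le\langle y,p\rangle$, which is the claim.
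\end{proof}

\subsection{Cells}

Write $t=\sum_bt_b$, where $b=(b_1,\dots,b_d)$ runs over tuples of blocks. Each component of $f_\nu$ that is multihomogeneous for this decomposition of $V$ transforms under $L$ by $\chi_\nu$. Choose one that is nonzero at $t$, and let $m^\nu$ be its multidegree. Then $|\chi_\nu(l)|\le C\prod_b\|lt_b\|^{m^\nu_b}$ for all $l\in L$. Let $P=\sum_\nu c_\nu m^\nu$. This is a probability distribution; call its support $\cB_0$. The function
\begin{equation}\label{eq:kn}
l\mapsto\sum_{b\in\cB_0}P_b\log\|lt_b\|-\sum_\nu c_\nu\log|\chi_\nu(l)|
\end{equation}
is bounded below on $L$.

For $b\in\cB_0$, let $W_{i,b}\subseteq V_i$ be the image of the $i$-th flattening of $t_b$. Split each non-null block into a direct sum of \emph{as many nonzero subspaces as possible}, subject to each $W_{i,b}$ lying in one summand. \emph{Move $t$ by an element of $L$ so that the summands become coordinate subspaces.} We call the summands and the null blocks \emph{cells}. This completes the choice of basis. It uses only the face containing $p$.

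\begin{lem}\label{lem:scale}
No $b\in\cB_0$ involves a null block, and each non-null cell is spanned by the $W_{i,b}$ it contains. For every $N$, a cell-diagonal element of $L$ moves $t$ to a tensor with
\begin{equation}\label{eq:scaled}
\sum_{b\in\cB_0}P_b\,\rho_i(t_b)\le(1+1/N)\diag(p_i)\qquad(i\in[d]).
\end{equation}
Moreover, $P$ and $p_i$ give the same mass to each cell of leg $i$.
\end{lem}
\begin{proof}
Restrict~\eqref{eq:kn} to cell-diagonal $l$. Along $e^{xA}l$ with $A$ cell-diagonal and Hermitian, the derivative at $x=0$ is
\[
\sum_i\tr\Bigl[A_i\Bigl(\sum_bP_b\rho_i(lt_b)-\diag(p_i)\Bigr)\Bigr],
\]
and the second derivative is everywhere $O(\|A\|^2)$. So the gradient tends to zero along a minimizing sequence. Each $\rho_i(lt_b)$ is supported on one cell, which does not depend on $l$. Hence $\sum_bP_b\rho_i(lt_b)\to\diag(p_i)$, and all assertions follow.
\end{proof}

From now on, $b$ denotes a tuple of cells and $\cB=\{b:t_b\ne0\}$. We regard $\cB_0$ as a subset of $\cB$. For $z\in\RR^{\cB}$, define the marginal $T_iz$ by $(T_iz)_a=\sum_{b:b_i=a}z_b$, where $a$ runs over the cells of leg $i$. Let $Z_i(z)$ be its coordinate at the null cell, or zero if there is none. Let $p_i(a)$ be the common value of $p_i$ on the letters of $a$, and put
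\[
X_i(z)=-\sum_{a\text{ non-null}}(T_iz)_a\log p_i(a),\qquad Y_i=X_i+\tfrac13\Lambda Z_i.
\]
Thus $X_i(P)=Y_i(P)=h_i$. Let $\kappa_i+1$ be the number of non-null cells of leg $i$.

For $m\in\NN^{\cB}$ with $|m|=k$, let $\cT_i(m)\subseteq V_i^{\ot k}$ be spanned by the words with cell counts $T_im$. We say that the vectors in $\bigotimes_i\cT_i(m)$ have \emph{type} $m$.

\subsection{Determinants}

Let
\[
\cA_k=\Bigl(\bigotimes_i\End_{L_i}(V_i^{\ot k})\Bigr)t^{\ot k}.
\]
Then $\cA_k\ot\cA_{k'}\subseteq\cA_{k+k'}$, and $\cA_k$ is stable under permutations of the $k$ positions on any leg. The space $\cA_1$ contains the component of $t$ in each product of \emph{blocks}. In particular, it contains $t_b$ for $b\in\cB_0$.

Let $a$ be a non-null cell of leg $i$, and put $\cB_0(a)=\{b\in\cB_0:b_i=a\}$. A \emph{base} of $a$ is a vector $\beta\in\NN^{\cB_0(a)}$ such that $a$ has a basis consisting of $\beta_b$ vectors from each $W_{i,b}$. Let $\delta_a$ be the wedge product of the letters of $a$.

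\begin{lem}\label{lem:det}
\begin{enumerate}
\item[(a)] Every non-null cell $a$ has $|\cB_0(a)|$ affinely independent bases.
\item[(b)] For every base $\beta$ of a cell $a$ of leg $i$, there is a nonzero $D_\beta\in\cA_{|\beta|}$ of type $\beta$. It is the product of $\delta_a$ on leg $i$ and a vector on the other legs.
\item[(c)] For every $b\in\cB\setminus\cB_0$, there are $\eta_b\in\NN^{\cB_0}$ and a nonzero $E_b\in\cA_{1+|\eta_b|}$ of type $e_b+\eta_b$.
\end{enumerate}
In each of these vectors, every position of every leg lies in a single block.
\end{lem}
\begin{proof}
(a) By Lemma~\ref{lem:scale} there is a base $\beta$. Fix a corresponding basis, and label each basis vector by its $b$. Join $b$ to $b'$ if some vector in $W_{i,b}$ has a nonzero coefficient on a basis vector labeled $b'$. Exchanging the two vectors shows that $\beta+e_b-e_{b'}$ is a base. The graph is connected: otherwise the spans of the basis vectors belonging to its components would split $a$ further. So the differences of bases span all vectors with coordinate sum zero.

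(b) Antisymmetrize leg $i$ of $\bigotimes_bt_b^{\ot\beta_b}$. The image of the $i$-th flattening of this product is $\bigotimes_bW_{i,b}^{\ot\beta_b}$, and the antisymmetrizer maps it onto $\CC\delta_a$.

(c) Start with the component of $t$ in the product of blocks containing $b$. For each $i$ and each cell $a\ne b_i$ in the same block as $b_i$, multiply by one $D_\beta$ with $\beta$ a base of $a$. On each leg $i$, antisymmetrize the first position together with the positions of these vectors $\delta_a$. This applies the map $v\mapsto v\wedge\bigwedge_a\delta_a$ to the first position. The map is injective on $b_i$ and kills the other cells of the block. So exactly the component $t_b$ survives.

The last assertion holds because we only antisymmetrized positions in a common block.
\end{proof}

\section{A lower bound for slice decompositions of powers}\label{sec:lower}

An edge of $\cH_t^{\times N}$ has a count vector $m\in\NN^{\cB}$. Its \emph{deviation} $z=m-NP$ lies in the cone
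\[
\cK=\Bigl\{z\in\RR^{\cB}:\sum_bz_b=0,\ z_b\ge0\text{ for }b\notin\cB_0\Bigr\},
\]
which is generated by the vectors $e_b-P$. By conciseness, $T_i$ maps the span of $\cK$ onto the space of vectors with sum zero indexed by the cells of leg $i$. Let $B_i$ be the unit ball of that space. For a nonempty compact convex $Q\subseteq\cK$, put
\[
v_i(Q)=\vol(T_iQ+B_i)/\vol(B_i)\ge1.
\]

\begin{prop}\label{prop:lower}
Suppose that $t^{\ot N}$ has a slice decomposition of size $(r_i)$. For every nonempty compact convex set $Q\subseteq\cK\cap\{|z|\le2\sqrt N\}$, some leg $i$ satisfies
\begin{equation}\label{eq:lower}
r_i\ge c\,e^{Nh_i}N^{-\kappa_i/2}\,v_i(Q)\,\min_{z\in Q}e^{Y_i(z)}.
\end{equation}
\end{prop}

A cell-diagonal change of basis preserves the sizes of slice decompositions, the identities~\eqref{eq:slice}, the set $\cB$, the bases $\beta$ and the vectors $\eta_b$. Our constants will depend on $t$ only through these discrete data and the fixed choices $M,\chi_\nu,c_\nu,P$. So we assume~\eqref{eq:scaled} throughout this section.

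\subsection{From the full group to the block diagonal group}

Choose $\epsilon>0$ such that $(1-\epsilon)c_\nu>M\epsilon$ for all $\nu$, and put
\[
N_\nu=\lfloor(1-\epsilon)c_\nu N\rfloor,\qquad k=N-\sum_\nu N_\nu\deg f_\nu,\qquad\chi=\sum_\nu N_\nu\chi_\nu.
\]
Then $k=\epsilon N+O(1)$, $N_\nu\ge Mk$ and $\chi=(N-k)p+O(1)$. We write $\chi^i$ for the component of $\chi$ on leg $i$. It vanishes on the null block.

Decompose $V_i^{\ot k}=\bigoplus_\mu S^{L_i}_\mu\ot M_\mu$ under $L_i$. This sum is orthogonal. For a constant $A$, to be fixed in Lemma~\ref{lem:state}, call $\mu$ \emph{typical} if $|\mu-kp_i|\le A\sqrt N$.

\begin{lem}\label{lem:levi}
There are subspaces $U'_i=\bigoplus_\mu U'_{i,\mu}\ot M_\mu$ that cover every vector of $\cA_k$, and whose typical parts $U_i''$ satisfy $\dim U_i''\le Cr_ie^{-(N-k)h_i}$.
\end{lem}
\begin{proof}
Let $U_i=\bigoplus_\lambda U_{i,\lambda}\ot[\lambda]$ be the cover from Lemma~\ref{lem:sym}. An equivariant map $V_i^{\ot N}\to S_\lambda(V_i)$ takes $U_i$ into $U_{i,\lambda}$. Hence $(U_{i,\lambda_i})_i$ covers $\Phi(t)$ for every covariant $\Phi$ of weight $(\lambda_i)$. Identify $S^{L_i}_{\mu+\chi^i}$ with $S^{L_i}_\mu$ twisted by a character, and put $U'_{i,\mu}=\pr(U_{i,\mu+\chi^i})$. If $\mu+\chi^i$ is not a partition, put $U'_{i,\mu}=0$.

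Let $\phi_i\colon V_i^{\ot k}\to S^{L_i}_{\mu_i}$ be $L_i$-equivariant linear maps. The map
\[
v\mapsto\prod_\nu f_\nu(v)^{N_\nu}\cdot\Bigl(\bigotimes_i\phi_i\Bigr)\sigma(v)^{\ot k}
\]
is polynomial, $R$-invariant and $L$-equivariant, of weight $(\mu_i+\chi^i)_i$. By~\eqref{eq:recip} and~\eqref{eq:slice}, the spaces $U'_{i,\mu_i}$ cover $(\bigotimes_i\phi_i)t^{\ot k}$. Now take an isotypic component of a vector in $\cA_k$, and contract it with linear forms on the spaces $M_{\mu_i}$. The result is a sum of vectors of this form. So $(U_i')$ covers $\cA_k$.

It remains to show that $\dim[\mu+\chi^i]\ge ce^{(N-k)h_i}\dim M_\mu$ for typical $\mu$. The dimension of $M_\mu$ is given by~\eqref{eq:frob} for $(k,\mu)$, with the product restricted to pairs in a common block. For such pairs, the factors for $\mu$ and $\mu+\chi^i$ have equal numerators and comparable denominators. For all other pairs, the factor for $\mu+\chi^i$ is at least $c$. Finally,
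\[
\binom N{\mu+\chi^i}\ge ce^{(N-k)h_i}\binom k\mu.
\]
To see this, place the null letters first, which can be done in at least as many ways on the left. Then apply~\eqref{eq:mult} to the remaining letters on both sides.
\end{proof}

\subsection{States with prescribed type}

\begin{lem}\label{lem:state}
For a sufficiently large constant $A$, the following holds. Let $m\in\NN^{\cB}$ satisfy $|m|=k$ and $|m-kP|\le3\sqrt N$. There is a density matrix $\omega$, supported on the vectors of type $m$ in $\cA_k$, such that for every $i$:
\begin{enumerate}
\item[(a)] $\omega_i$ has mass at most $1/(2d)$ on the components that are not typical;
\item[(b)] $\tr\omega_i^2\le CN^{\kappa_i/2}e^{-Y_i(m)}$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Construction.} Let $s=\lceil\sqrt N\rceil$. For each non-null cell $a$ of each leg, put $u_a=|\cB_0(a)|-1$ and fix affinely independent bases $\beta_{a,0},\dots,\beta_{a,u_a}$. Choose $s_{a,1},\dots,s_{a,u_a}$ uniformly from $[s]$, all independently, and put $s_{a,0}=u_as-\sum_{l\ge1}s_{a,l}$. Define
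\[
m'=m|_{\cB_0}-\sum_{a,l}s_{a,l}\beta_{a,l}-\sum_{b\notin\cB_0}m_b\eta_b=kP+O(\sqrt N).
\]
This vector is nonnegative. Form
\[
\bigotimes_{b\in\cB_0}t_b^{\ot m'_b}\ \ot\ \bigotimes_{a,l}D_{\beta_{a,l}}^{\ot s_{a,l}}\ \ot\ \bigotimes_{b\notin\cB_0}E_b^{\ot m_b}.
\]
It has type $m$ and lies in $\cA_k$. We call the first group of factors the \emph{bulk}. Normalize the vector, permute its $k$ positions uniformly at random, and let $\omega$ be the resulting mixture.

\emph{Proof of (a).} The sum of $\mu$ over each block is determined by $m$, and is within $O(\sqrt N)$ of the corresponding sum of $kp_i$. This deals with the null block. On a non-null block, let $G$ run over an orthonormal basis of the traceless Hermitian operators. Let $G^{(k)}$ be the sum of the actions of $G$ on the $k$ positions.

Each vector in the mixture is a product of $O(N)$ factors with boundedly many positions. So $G^{(k)}$ has variance $O(N)$ in that vector. By~\eqref{eq:scaled}, its mean is $k\tr(G\diag(p_i))+O(\sqrt N)=O(\sqrt N)$. Thus the Casimir operator $\sum_G(G^{(k)})^2$ has expectation $O(N)$. Its eigenvalue on the component $\mu$ is at least the squared Euclidean distance of the restriction of $\mu$ to the block from the constant vectors. Markov's inequality gives (a).

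\emph{The bulk is dominated by a uniform state.} Fix $i$ and write $\rho=\diag(p_i)$. Since $\tr\omega_i^2$ is convex in $\omega_i$, we may condition on the $s_{a,l}$ for all cells of the other legs. By Lemma~\ref{lem:det}(b), the marginal $J$ of the non-bulk factors on leg $i$ is now fixed. It occupies $O(\sqrt N)$ positions.

For the non-null cells $a$ of leg $i$, the vectors $m'|_{\cB_0(a)}$ are independent and have fixed sums $k_a$. By affine independence, each of their values has probability $s^{-u_a}$. By~\eqref{eq:mult}, this is at most $C$ times the probability of the same counts in $k_a$ independent draws from $P(\cdot\mid b_i=a)$. Hence the bulk marginal on cell $a$, averaged over the order of its positions, is at most
\[
C\Bigl(\sum_bP(b\mid b_i=a)\rho_i(t_b)\Bigr)^{\ot k_a}\le C\Bigl(\frac{\Pi_a}{\dim a}\Bigr)^{\ot k_a},
\]
where we used~\eqref{eq:scaled}. Put $k'=\sum_ak_a$. The symmetrization of $\bigotimes_a(\Pi_a/\dim a)^{\ot k_a}$ is $\rho^{\ot k'}$ conditioned on the cell counts $(k_a)$. These counts have probability $\asymp N^{-\kappa_i/2}$. With $\cT=\cT_i(m)$, we get
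\[
\omega_i\le CN^{\kappa_i/2}\,\Pi_{\cT}\,\mathbb E_\pi J_\pi,\qquad J_\pi=\pi(J\ot\rho^{\ot k'})\pi^{-1},\quad\pi\in S_k.
\]
Here $\Pi_{\cT}$ commutes with $J_\pi$, because $J$ has fixed cell counts. Therefore
\begin{equation}\label{eq:second}
\tr\omega_i^2\le CN^{\kappa_i}\,\mathbb E_{\pi,\pi'}\tr(\Pi_{\cT}J_\pi J_{\pi'}).
\end{equation}

\emph{Proof of (b).} The state $J$ has $Z=Z_i(m)\le3\sqrt N$ null letters, in fixed positions. The trace in~\eqref{eq:second} vanishes unless $\pi$ and $\pi'$ send these positions to the same set. This has probability $\binom kZ^{-1}\le N^{-Z/3}$. Condition on that set. The other positions of $J$ are then sent to independent uniform subsets $S,S'$ of the remaining $k-Z$ positions, with $|S|=|S'|=O(\sqrt N)$.

Let $\tilde\rho$ be $\rho$ with its zero diagonal entries replaced by one. Let $\hat J_{\pi'}$ be $J_{\pi'}$ multiplied on both sides by $(\tilde\rho^{-1/2})^{\ot k}$. Since $\tilde\rho^{\ot k}$ is the scalar $e^{-X_i(m)}$ on $\cT$,
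\[
\tr(\Pi_{\cT}J_\pi J_{\pi'})=e^{-X_i(m)}\tr(\Pi_{\cT}J_\pi\hat J_{\pi'})\le Ce^{-X_i(m)}N^{-\kappa_i/2}\tr(J_\pi\hat J_{\pi'}).
\]
For the inequality, split the trace according to the cell counts on $S\cup S'$. The corresponding projectors commute with both positive operators, so every term is nonnegative. At each of the other $k-O(\sqrt N)$ non-null positions, $J_\pi\hat J_{\pi'}$ acts as $\rho$. The projector $\Pi_{\cT}$ prescribes the cell counts there, which costs a factor at most $CN^{-\kappa_i/2}$ by~\eqref{eq:mult}.

Next, trace out the non-null positions outside $S\cap S'$. This turns $\tr(J_\pi\hat J_{\pi'})$ into the trace of a product of two marginals of $J$, one of them multiplied on both sides by tensor powers of $\tilde\rho^{-1/2}$. So it is at most $p_{\min}^{-|S\cap S'|}$, where $p_{\min}$ is the least positive entry of $p_i$. Finally,
\[
\mathbb E\,p_{\min}^{-|S\cap S'|}\le\sum_l\binom{|S|}l\Bigl(\frac{|S|}{p_{\min}(k-Z)}\Bigr)^l\le\exp\frac{|S|^2}{p_{\min}(k-Z)}\le C.
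\]
Substituting these estimates into~\eqref{eq:second} gives (b).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $m$ and $\omega$ be as in Lemma~\ref{lem:state}. By~\eqref{eq:union} and Lemmas~\ref{lem:levi} and~\ref{lem:state}(a), some leg $i=i(m)$ has $\tr(\omega_i\Pi_{U_i''})\ge1/(2d)$. By Cauchy--Schwarz, the square of this trace is at most $\tr(\omega_i^2)\tr(\Pi_{\cT_i(m)}\Pi_{U_i''})$. Hence
\begin{equation}\label{eq:dense}
\tr(\Pi_{\cT_i(m)}\Pi_{U_i''})\ge cN^{-\kappa_i/2}e^{Y_i(m)}.
\end{equation}

Fix a convex body $Q_0\subseteq\cK$ of the same dimension as $\cK$, and put $Q^+=Q+Q_0$. For $z\in Q^+$, round up every coordinate of $kP+z$. Then restore the sum $k$ by changing one fixed coordinate in $\cB_0$. The result $m(z)$ satisfies the hypothesis of Lemma~\ref{lem:state}. Neither adding $Q_0$ nor rounding decreases $Z_i$, so
\[
Y_i(m(z))\ge kh_i+\min_QY_i-C.
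\]

For some $i$, the points with $i(m(z))=i$ fill at least $1/d$ of the volume of $Q^+$. By the Rogers--Shephard inequality, the points with a given value of $T_im(z)$ fill a fraction at most $C/v_i(Q)$. So~\eqref{eq:dense} holds on this leg for at least $c\,v_i(Q)$ mutually orthogonal spaces $\cT_i(m(z))$. The sum of the left-hand sides is at most $\dim U_i''\le Cr_ie^{-(N-k)h_i}$. This proves~\eqref{eq:lower}.
\end{proof}

\section{Constructing the vertex cover}\label{sec:cover}

We now prove Theorem~\ref{thm:cover}. The rest of the argument is convex geometry. Put $y_i=\log r_i-Nh_i\le K\Lambda$. Among the legs with $r_i>0$, let $I$ consist of those without a null cell, and $I_0$ of those with one. For $x\in\RR^I$, define
\[
\cK(x)=\{z\in\cK:\ X_i(z)\ge x_i\ (i\in I),\ \ X_j(z)+\Lambda Z_j(z)\ge y_j\ (j\in I_0)\}
\]
and $Q(x)=\cK(x)\cap\{|z|\le\sqrt N\}$. For a scalar $u$, we write $x+u$ for the vector $(x_i+u)_i$. Put $\kappa=\max_i\kappa_i$ and $K'=K+\kappa+1$. Call $x$ \emph{moderate} if $x_i\le K'\Lambda$ for all $i\in I$.

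\begin{lem}\label{lem:short}
Let $x$ be moderate, and let $\ell$ be one of the linear maps $0$, $T_i$, $Z_j$. For every $z\in\cK(x)$ there is $z'\in\cK(x)$ with $\ell z'=\ell z$ and $|z'|\le C(|\ell z|+\Lambda)$.
\end{lem}
\begin{proof}
Put $B=|\ell z|+K'\Lambda$. The system
\[
z'\in\cK,\quad\ell z'=\ell z,\quad X_i(z')\ge\min(X_i(z),B),\quad Z_i(z')\ge\min(Z_i(z),B)\qquad(i\in[d])
\]
is solved by $z$, and its coefficient matrix does not depend on $N$. By Hoffman's bound it has a solution with $|z'|\le CB$. This solution satisfies the constraints of $\cK(x)$ for $i\in I$. Let $j\in I_0$. If $X_j(z')\ge B$ or $Z_j(z')\ge B$, then $X_j(z')+\Lambda Z_j(z')\ge B\ge y_j$, as $N$ is large. Otherwise both $X_j$ and $Z_j$ are at least as large at $z'$ as at $z$.
\end{proof}

The next lemma removes the legs with null cells from Proposition~\ref{prop:lower}.

\begin{lem}\label{lem:regular}
There is a constant $C_1$ such that, with $y_i'=y_i+\kappa_i\Lambda/2+C_1$, the following holds. If $x$ is moderate and $Q(x)\ne\emptyset$, then $x_i+\log v_i(Q(x))<y'_i$ for some $i\in I$.
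\end{lem}
\begin{proof}
Number the legs in $I_0$ as $1,\dots,n$ so that the values $\zeta_j=\max_{Q(x)}Z_j$ are nondecreasing. Let $z^j$ be a shortest vector in $\cK(x)$ with $Z_j(z^j)=\zeta_j$. Then $z^j\in Q(x)$, and $|z^j|\le C(\zeta_j+\Lambda)$ by Lemma~\ref{lem:short}. Choose $\epsilon_1,\dots,\epsilon_{n+1}$ with sum one and $\epsilon_j$ proportional to $10^{-j}$. Put
\[
Q'=\sum_{j\le n}\epsilon_jz^j+\epsilon_{n+1}Q(x)\subseteq Q(x).
\]
Let $l\in I_0$. On $Q(x)$ we have $Y_l\ge y_l-\Lambda\zeta_l$. For $j\le l$ we have $X_l(z^j)\ge y_l-C(\zeta_l+\Lambda)$. Hence, on $Q'$,
\[
Y_l\ge y_l-C(\zeta_l+\Lambda)+\Bigl(\frac{\epsilon_l}3-\sum_{j>l}\epsilon_j\Bigr)\Lambda\zeta_l\ge y_l-C\Lambda.
\]

Translate $Q'$ by a large constant multiple of $\sum_{b\notin\cB_0}(e_b-P)$. This changes each $X_i$ by a bounded amount. By conciseness, it raises $Z_l$ by a large constant for each $l\in I_0$. We may therefore assume that $Y_l\ge y_l+(\kappa+1)\Lambda$ on the translate.

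Apply Proposition~\ref{prop:lower} to the translate. Inequality~\eqref{eq:lower} fails for the legs in $I_0$ and for those with $r_i=0$, so it holds for some $i\in I$. For that leg, $Y_i=X_i\ge x_i-C$ on the translate, and $v_i(Q')\ge c\,v_i(Q(x))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For an edge of $\cH_t^{\times N}$ with deviation $z$, the vertex in part $i$ determines $T_iz$, and hence $X_i(z)$ and $Z_i(z)$.

\emph{Legs with a null cell.} For $j\in I_0$, select all vertices with $X_j+\Lambda Z_j<y_j$. Give each null letter weight $1/N$ and each other letter $u$ weight $p_j(u)$, and multiply the weights along a word. A selected word has weight above $1/r_j$, and the total weight is at most $(1+n_j/N)^N$. So we have selected at most $e^{n_j}r_j$ vertices.

Suppose that some edge is still uncovered. Then $\cK(x)\ne\emptyset$ for all sufficiently negative $x$. Lemma~\ref{lem:short} gives $Q(x)\ne\emptyset$ for these $x$, and Lemma~\ref{lem:regular} gives $I\ne\emptyset$.

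\emph{Thresholds for the other legs.} Call $(x,s)\in\RR^I\times\RR$ \emph{admissible} if $Q(x+1)\ne\emptyset$ and
\begin{equation}\label{eq:adm}
x_i+\log v_i(Q(x))\ge y_i'+s\qquad(i\in I).
\end{equation}
Admissible pairs exist. In any such pair we can lower $x$ so that equality holds in~\eqref{eq:adm} for all $i$. Indeed, the map $x'\mapsto(y_i'+s-\log v_i(Q(x')))_i$ preserves the order and sends $\{x'\le x\}$ into a bounded subset of itself. It has a fixed point by the Knaster--Tarski theorem.

If equality holds and $s\le0$, then $x\le y'$, so $x$ and its bounded translates are moderate. By Lemma~\ref{lem:regular}, no admissible pair has $s=0$, and therefore none has $s\ge0$. Let $s^*\le0$ be the supremum of the admissible values of $s$. Fix an admissible pair with $s>s^*-1$ and equality in~\eqref{eq:adm}.

Put $C_2=1+\kappa$. We claim that $\cK(x+2C_2)$ is empty. Otherwise Lemma~\ref{lem:short} gives a point $z\in Q(x+2C_2)$, and $Q(x+C_2)$ contains $\frac12(z+Q(x))$. Then $(x+C_2,\,s+C_2-\kappa\log2)$ is admissible, contrary to the choice of $s$.

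\emph{Covering the remaining edges.} For an uncovered edge with deviation $z$, let $u\ge0$ be the least integer with $z\in\cK(x-u)$. By minimality of $u$, or by the claim if $u=0$, some $i\in I$ has $X_i(z)\le x_i-u+2C_2$. Select the vertex of this edge in part $i$. Now every edge is covered.

To count the selected vertices in part $i$, fix $u$ and an integer $w\ge1$. Consider those with $(w-1)\sqrt N\le|T_iz|<w\sqrt N$. By Lemma~\ref{lem:short}, there is $z^0\in\cK(x+1)$ with $|z^0|\le\sqrt N/2$. By the same lemma, each of the values $T_iz$ equals $T_iz'$ for some $z'\in\cK(x-u)$ with $|z'|\le C_3w\sqrt N$, where $C_3\ge1$ is a constant. Then
\[
z^0+\frac{z'-z^0}{2C_3w(1+u)}\in Q(x).
\]
So there are at most $C(w(1+u))^{\kappa}v_i(Q(x))$ such values. By~\eqref{eq:mult}, each belongs to at most $CN^{-\kappa_i/2}e^{-cw^2}e^{Nh_i+x_i-u}$ words. The sum over $u$ and $w$ converges. The number of selected vertices in part $i$ is therefore at most
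\[
Ce^{Nh_i+x_i}N^{-\kappa_i/2}v_i(Q(x))=Ce^{s+C_1}r_i\le Ce^{C_1}r_i.\qedhere
\]
\end{proof}

\section{Applications and connections}\label{sec:appl}

\subsection{Quantum functionals of every R\'enyi order}

Let $p$ attain $F=F_\theta(t)$, and use the basis of Section~\ref{sec:basis}. In this section, $I=\{i:\theta_i>0\}$, $X=(X_i)_{i\in I}$ and $\theta^\perp=\{x\in\RR^I:\sum_i\theta_ix_i=0\}$. By Lemma~\ref{lem:tangent}, the legs in $I$ have no null cell, and $\sum_i\theta_iX_i(e_b)\le\log F$ for all $b\in\cB$. Let $\cB_\theta$ be the set where equality holds. It contains $\cB_0$, since $\sum_i\theta_iX_i(P)=\log F$. Put
\[
\cK_\theta=\cK\cap\RR^{\cB_\theta},\qquad\cE=\Bigl\{z\in\RR^{\cB_\theta}:\sum_bz_b=0,\ X(z)=0\Bigr\}.
\]

Let $i\in I$. We first check that the number $a_i$ in~\eqref{eq:gamma} satisfies
\begin{equation}\label{eq:ai}
a_i=\kappa_i-\dim T_i\cE.
\end{equation}
Regard $\cS$ as a space of functions on $\cB_\theta$; it is the annihilator of $\cE$. Suppose that $\phi\in\cS$ depends only on the $i$-th letter. Then each $W_{i,b}$ lies in the span of one level set of $\phi$. Since cells cannot be split, $\phi$ depends only on the $i$-th cell. Every cell of leg $i$ occurs in $\cB_0$, so these functions are identified with the annihilator of $T_i\cE$. This gives~\eqref{eq:ai}. The $|I|+1$ generators of $\cS$ satisfy a linear relation, so $0\le a_i\le d-1$.

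For $x\in\theta^\perp$, define
\[
\Gamma_i(x)=e^{Nh_i+x_i}N^{-a_i/2},\qquad\text{so that}\qquad\prod_{i\in I}\Gamma_i(x)^{\theta_i}=F^NN^{-\gamma}.
\]

\begin{lem}\label{lem:two}
\begin{enumerate}
\item[(a)] For every $x\in\theta^\perp$, the hypergraph $\cH_t^{\times N}$ is covered by vertex sets $S_{i,u}$ in part $i$, for $i\in I$ and $u\in\NN$, with $|S_{i,u}|\le C(1+u)^de^{-u}\Gamma_i(x)$.
\item[(b)] Fix $z^*$ in the relative interior of $\cK_\theta$ with $|z^*|\le1$. Let $z\in\cK_\theta$ satisfy $z=\sqrt Nz^*+O(\Lambda)$. Every slice decomposition of $t^{\ot N}$ that uses only legs in $I$ has $r_i\ge c\,\Gamma_i(X(z))$ for some $i\in I$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) Every deviation $z$ has $\sum_i\theta_i(X_i(z)-x_i)\le0$. So $\min_{i\in I}(X_i(z)-x_i)$ lies in $(-u-1,-u]$ for some integer $u\ge0$. Put the vertex of a minimizing leg $i$ into $S_{i,u}$.

For a given $u$, these edges satisfy $|X(z)-x|\le C(1+u)$. They also satisfy $\sum_{b\notin\cB_\theta}z_b\le C(1+u)$, because $\sum_i\theta_iX_i(z)>-u-1$. Any two of their deviations therefore differ by an element of $\cE$ and a vector of norm at most $C(1+u)$. By~\eqref{eq:ai} and summation of~\eqref{eq:mult}, the set $S_{i,u}$ has probability at most $C(1+u)^{a_i}N^{-a_i/2}$ under $p_i^{\ot N}$. Each of its words has probability at least $e^{-Nh_i-x_i+u}$.

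(b) Apply Proposition~\ref{prop:lower} to $Q=z+\{z'\in\cE:|z'|\le c\sqrt N\}$. On this set $X$ is constant, and $v_i(Q)\ge cN^{(\kappa_i-a_i)/2}$ by~\eqref{eq:ai}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
By Lemma~\ref{lem:known}(a), it suffices to bound $F_{\theta,\alpha}$ from below and $\Fcl_{\theta,\alpha}$ from above.

\emph{The case $\alpha>1$, lower bound.} Apply Lemma~\ref{lem:two}(b) with $z=\sqrt Nz^*$. Then apply Lemma~\ref{lem:known}(b), with $\Gamma_i=\Gamma_i(X(z))$ for $i\in I$ and $\Gamma_i=1$ otherwise. Since $H_\alpha\ge H_\infty$, we get $F_{\theta,\alpha}(t^{\ot N})\ge cF^NN^{-\gamma}$.

\emph{The case $\alpha>1$, upper bound.} Let $q\in\Omega(t^{\ot N})$. There are $x\in\theta^\perp$ and $s\in\RR$ with $e^{H_\alpha(q_i)}=e^s\Gamma_i(x)$ for all $i\in I$. H\"older's inequality gives $q_i(S)\le(|S|e^{-H_\alpha(q_i)})^{1-1/\alpha}$ for every set $S$. By Lemma~\ref{lem:two}(a),
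\[
1\le\sum_{i,u}q_i(S_{i,u})\le d\sum_{u\ge0}\bigl(C(1+u)^de^{-u-s}\bigr)^{1-1/\alpha}.
\]
Thus $s\le C$, and $\Fcl_{\theta,\alpha}(t^{\ot N})\le CF^NN^{-\gamma}$.

\emph{The case $\alpha=1$.} Product states give $F_\theta(t^{\ot N})\ge F^N$. For $q\in\Omega(t^{\ot N})$, Gibbs' inequality gives $H(q_i)\le-\sum_wq_i(w)\log p_i^{\ot N}(w)$. Lemma~\ref{lem:tangent} then yields $\Fcl_{\theta,1}(t^{\ot N})\le F^N$.

\emph{The case $\alpha<1$.} Both quantities are at most $\prod_in_i^{\theta_iN}$. For each leg, take a point of $\Delta(t^{\ot N})$ that is uniform on that leg, and let $q$ be the average of these $d$ points. All entries of $q_i$ are at least $1/(dn_i^N)$. Hence $H_\alpha(q_i)\ge N\log n_i-C$.
\end{proof}

\subsection{Slice rank of Kronecker powers}

\begin{proof}[Proof of Corollary~\ref{cor:sr}]
Let $p$ attain the maximum in~\eqref{eq:asr}.

(a) If $t^{\ot N}$ has a nonzero Schur--Weyl component of weight $\lambda$, then $\lambda/N\in\Delta(t)$. So some $i$ with $\xi_i>0$ has $H(\lambda_i/N)\le\xi_i\log\ASR_\xi(t)$. The components of $V_i^{\ot N}$ satisfying this inequality have total dimension at most $N^{O(1)}\ASR_\xi(t)^{\xi_iN}$. Hence $\SR_\xi(t^{\ot N})\le N^K\ASR_\xi(t)^N$ for some $K$. An optimal decomposition therefore has $r_i\le N^Ke^{Nh_i}$, and Theorem~\ref{thm:cover} applies. The opposite inequality holds because vertex covers give slice decompositions.

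For (b) and (c), let $\theta$ minimize $F_\theta(t)$. By~\eqref{eq:asr}, $\min_ih_i=\log F_\theta(t)$. So $p$ attains $F_\theta(t)$, and $h_i=\log\ASR(t)$ whenever $\theta_i>0$.

(b) We claim that $X(\cK_\theta)=\theta^\perp$. Otherwise, some $y\notin\RR\theta$ has $\sum_iy_iX_i\le0$ on $\cK_\theta$. For small $\epsilon>0$, the normalization $\theta'$ of $\theta+\epsilon y$ lies in $\Theta$ and satisfies $\sum_i\theta'_iX_i(e_b-P)\le0$ for all $b\in\cB$. Gibbs' inequality and Lemma~\ref{lem:known}(a) give $F_{\theta'}(t)\le\ASR(t)$, which contradicts uniqueness.

By the claim, we can choose $z^*$ in Lemma~\ref{lem:two}(b) with $X(z^*)=0$. We can then choose $z=\sqrt Nz^*+O(\Lambda)$ in $\cK_\theta$ with $X_i(z)=(a_i/2-\gamma)\Lambda$ for all $i$. Every $\Gamma_i(X(z))$ now equals $\ASR(t)^NN^{-\gamma}$. The two parts of Lemma~\ref{lem:two} give the two bounds.

(c) Apply Proposition~\ref{prop:lower} to
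\[
Q=\Bigl\{z\in\RR^{\cB_0}:\sum_bz_b=0,\ X_1(z)=\dots=X_d(z)=0,\ |z|\le\sqrt N\Bigr\}.
\]
On the vectors in $\RR^{\cB_0}$ with sum zero, $T_i$ has rank $\kappa_i$. The forms $X_1,\dots,X_d$ have rank at most $d-1$ there, because $\sum_i\theta_iX_i$ vanishes. Hence $v_i(Q)\ge cN^{(\kappa_i-d+1)/2}$, and the lower bound follows.

For optimality, let $t=t_1\oplus\dots\oplus t_d$, where $t_i$ has a one-dimensional $i$-th leg and is the unit tensor of rank two on the other legs. Every marginal of $t$ has entropy $\log(d\,2^{1-1/d})$, so $\ASR(t)\ge d\,2^{1-1/d}$. For each $m\in\NN^d$ with $|m|=N$, the power $t^{\ot N}$ has $\binom Nm$ summands whose $i$-th legs have dimension $2^{N-m_i}$. Cover each summand on its smallest leg. By~\eqref{eq:mult},
\[
\SR(t^{\ot N})\le C\bigl(d\,2^{1-1/d}\bigr)^NN^{-(d-1)/2}\sum_m2^{N/d-\max_im_i},
\]
and the last sum is bounded.
\end{proof}

\end{document}
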